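\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\title{Controllability of a continuum of rotating molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the rotation of a compact family of rigid molecules, with different inertia tensors and dipoles, all driven by the same three arbitrarily weak electric fields. We ask whether one control can approximate an arbitrary continuous family of unitary operators on $L^2(\SO)$, uniformly in the molecule and up to a global phase. For families of symmetric tops, we prove that this is possible if and only if no dipole lies along a principal axis and no two molecules are congruent. No non-resonance condition is needed. The same characterization holds when the family also contains asymmetric tops, provided that none of them is a Hess top, a case of codimension two. In particular it covers all chiral molecules together with their enantiomers. We also show that the global phase cannot be controlled in general. The proof reverses the free rotation by a cyclic permutation of eigenstates, generated by chirped effective Hamiltonians.
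\end{abstract}
\textbf{Keywords:} Quantum control, ensemble controllability, Schr\"odinger equation, rotational dynamics, symmetric top, chiral molecules

\section{Introduction}

Electric fields are a standard tool for steering the rotation of polar molecules (see \cite{koch} for a review). A field acts in the same way on all the species in a sample, and the constants of each species are known only up to some error. It is therefore natural to look for one control that works for a whole family of molecules.

We describe a rigid molecule by a pair $\theta=(A,\delta)$, where $2A$ is the inverse of the inertia tensor and $\delta\in\R^3$ is the dipole, both written in a body frame. The molecule is a \emph{symmetric top} if two eigenvalues of the positive definite matrix $A$ coincide, and an \emph{asymmetric top} otherwise. Its wave function $\psi(t)\in L^2(\SO)$ solves
\begin{equation}\label{schro}
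\ii\frac{d\psi}{dt}=\Big(H+\sum_{l=1}^3u_l(t)B_l\Big)\psi,\qquad H=\sum_{a,b=1}^3A_{ab}P_aP_b,\qquad B_l(R)=-\langle R\delta,e_l\rangle .
\end{equation}
Here $P_1,P_2,P_3$ are the angular momentum operators in the body frame, and $u$ is piecewise constant with values in a neighborhood $U$ of $0\in\R^3$, which may be arbitrarily small.

For one molecule, approximate controllability was proved for the planar rotor in \cite{BCCS} and for the linear top in \cite{BCS}. Our starting point is the main theorem of Boscain, Pozzoli and Sigalotti \cite{BPS}. It states that a symmetric top with moments of inertia $I_1=I_2$ and $I_3$ is approximately controllable, and can track the moduli of any curve, if $I_2/I_3\notin\mathbb Q$ and $\delta$ is neither parallel nor orthogonal to the symmetry axis. Pozzoli \cite{Poz} extended approximate controllability to almost every asymmetric top whose dipole is not along a principal axis. The two enantiomers of a chiral molecule were treated together in \cite{LPP}, on subsystems with finitely many levels. With unbounded controls, small-time results are known \cite{CP,BP}; on $\SO$, Parada \cite{Par} obtains one for the spherical top driven by seven potentials.

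Here we let $\theta$ range over a compact set $\Theta$, and we require the control to be independent of $\theta$. Two obstructions come from symmetry (Theorem~\ref{obstruction}): a dipole may lie along a principal axis, or two elements of $\Theta$ may be the same molecule written in two frames. Our main result, Theorem~\ref{main}, says that there is no other obstruction as long as $\Theta$ contains no \emph{Hess top}, that is, no asymmetric top with $\delta\ne0$ for which the quadratic form of $A$ is isotropic on $\delta^\perp$. Every continuous family of unitary operators can then be approximated, uniformly on $\Theta$ and up to a phase. Neither symmetric tops nor chiral molecules are Hess tops, so for these two classes the characterization is complete. The theorem of \cite{BPS} is recovered, without the irrationality assumption, when $\Theta$ is a point (Theorem~\ref{finite}). For families containing Hess tops the question is left open.

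Uniform control of a continuum of systems, or \emph{ensemble control}, was developed for the Bloch equation with unbounded fields in \cite{LK,BCR}. With bounded fields, chirped pulses are known to transfer or permute the populations of finitely many levels under structural conditions on the spectrum and the couplings \cite{LSR,RABS,LBS}. For \eqref{schro} the space is infinite-dimensional, all excited levels are degenerate, and both levels and spectral gaps cross as $\theta$ varies. The resonant molecules are dense, so they cannot be removed from a continuum as they are in \cite{BPS,Poz}. Moreover, the free evolution is not recurrent uniformly in $\theta$, so it cannot be undone by waiting.

The proof is devoted mostly to undoing it in another way. We first find Lie brackets of $H,B_1,B_2,B_3$ which, on finitely many levels and for all $\theta$ at once, couple the ground state to one multiplet and do nothing else (Appendix~\ref{appA}). We realize these brackets by weak fields, adapting the symmetrization argument of Sussmann \cite{Sus} (Appendix~\ref{appB}). A small imaginary term splits the degenerate pairs of the symmetric tops (Appendix~\ref{appC}). A chirp then sweeps the ground level through the multiplet, as in the model of Demkov and Osherov \cite{DO}, and permutes the eigenstates cyclically (Appendix~\ref{appD}). This step combines the rotating wave and adiabatic approximations, in the spirit of \cite{RABS,LBS}. After a full cycle all states have gained the same phase, as in a spin echo.

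Section~\ref{classical} contains two observations on the classical dynamics. Section~\ref{quantum} contains the quantum results, and the four propositions used there are proved in the appendices.

\section{Classical ensembles of molecules}\label{classical}

For $\xi\in\R^3$ let $\hat\xi$ be the matrix of $y\mapsto\xi\times y$. The classical counterpart of \eqref{schro} is
\begin{equation}\label{euler}
\dot R=2R\,\widehat{AP},\qquad \dot P=2P\times AP+\delta\times R^Tu,\qquad (R,P)\in\SO\times\R^3 .
\end{equation}

\begin{proposition}\label{cla}
System \eqref{euler} is not controllable for a Hess top. For $\lambda>0$, the molecules $(A,\delta)$ and $(\lambda A,\delta/\lambda)$ are never simultaneously controllable.
\end{proposition}
\begin{proof}
For a Hess top choose the frame so that $\delta$ is along $e_3$, $A_{11}=A_{22}$ and $A_{12}=A_{23}=0$. Then $\dot P_3=-2A_{13}P_2P_3$, so $\{P_3=0\}$ is invariant. For the second claim, if $(R,P)$ solves \eqref{euler} for $(A,\delta)$, then $(R,P/\lambda)$ solves it for $(\lambda A,\delta/\lambda)$ with the same control.
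\end{proof}

The first claim is the invariant relation of Hess (see \cite{BBM}).\footnote{Hess tops are thus an exception to the classical controllability statement in the arXiv version of \cite{Poz}. This does not concern the quantum results of that paper.} The second obstruction disappears after quantization: for $\lambda\ne1$ the two molecules are not congruent, and Theorem~\ref{main} applies to the pair whenever it applies to one of them.

\section{Quantum ensembles of molecules}\label{quantum}

\subsection{The Schr\"odinger equation of an ensemble subject to electric fields}

Let $\mathcal H=L^2(\SO)$, with the Haar probability measure, and let $\one$ be the constant function $1$. Set
\[
X_\xi\psi(R)=\frac{d}{ds}\Big|_{s=0}\psi(Re^{s\hat\xi}),\qquad X_a=X_{e_a}=\ii P_a,\qquad f_{v,e}(R)=\langle Rv,e\rangle .
\]
Then $[X_\xi,X_{\xi'}]=X_{\xi\times\xi'}$, $X_\xi f_{v,e}=f_{\xi\times v,e}$ and $B_l=-f_{\delta,e_l}$. For a real symmetric matrix $S$ put $H_S=-\sum S_{ab}X_aX_b$, so that $H=H_A$, and put $\Delta=H_{\Id}$.

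Let $(\pi_j,V_j)$ be the real irreducible representation of dimension $2j+1$. For $v,y\in V_j$ we write $v\otimes y$ for the function $\sqrt{2j+1}\,\langle\pi_j(\cdot)v,y\rangle$. By the Peter--Weyl theorem, this identifies the complexification of $V_j\otimes V_j$ with the eigenspace $\mathcal H_j=\ker(\Delta-j(j+1))$. The operators $X_\xi$ act on $v$, and left translations act on $y$. An operator commuting with left translations preserves each $\mathcal H_j$ and acts only on $v$. The $B_l$ change $j$ by at most one. We set $E_J=\mathcal H_0\oplus\dots\oplus\mathcal H_J$, and we compute all brackets on $\bigcup_JE_J$.

Let $\Theta$ be a compact set of molecules. Operators depend on $\theta\in\Theta$, even when the notation does not show it, and all estimates are uniform in $\theta$. The propagators of \eqref{schro} belong to the group $\mathcal G$ of strongly continuous maps from $\Theta$ to the unitary group of $\mathcal H$. For $\Gamma,\widehat\Gamma\in\mathcal G$ define
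\[
d_J(\Gamma,\widehat\Gamma)=\sup_{\theta\in\Theta}\ \min_{|\zeta|=1}\big\|(\Gamma_\theta-\zeta\widehat\Gamma_\theta)|_{E_J}\big\| .
\]

\begin{definition}\label{def}
System \eqref{schro} is \emph{ensemble controllable on $\Theta$} if, for all $\widehat\Gamma\in\mathcal G$, $J\in\mathbb N$ and $\epsilon>0$, there is a piecewise constant control $u:[0,T]\to U$ whose propagator $\Gamma$ at time $T$ satisfies $d_J(\Gamma,\widehat\Gamma)<\epsilon$.
\end{definition}

The phase $\zeta$ has no effect on density operators.

\subsection{Non-controllability of quantum ensembles}

For $h\in\SO$ put $h\theta=(hAh^T,h\delta)$. We call $\theta$ and $h\theta$ \emph{congruent}.

\begin{theorem}\label{obstruction}
If \eqref{schro} is ensemble controllable on $\Theta$, then
\begin{itemize}
\item[(a)] $\delta\times A\delta\neq0$ for every $(A,\delta)\in\Theta$;
\item[(b)] no two distinct elements of $\Theta$ are congruent.
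\end{itemize}
Moreover, on $\Theta=\{(sA,\delta)\mid 1\le s\le2\}$ the property in Definition~\ref{def} fails if one imposes $\zeta=1$, even for $U=\R^3$.
\end{theorem}
\begin{proof}
Let $\varrho(h)\psi(R)=\psi(Rh)$. Every propagator satisfies $\Gamma_{h\theta}=\varrho(h)\Gamma_\theta\varrho(h)^{-1}$. If (a) fails at $\theta$, a half-turn $h$ fixes $\theta$, and $\Gamma_\theta\one$ stays in the proper closed subspace fixed by $\varrho(h)$. If $\theta\ne h\theta$ both lie in $\Theta$, then $|\langle\Gamma\one,\one\rangle|$ takes the same value at these two points, whereas a target may give it the values $0$ and $1$.

For the last claim, let $F(s)=\langle\Gamma_{(sA,\delta)}\one,\one\rangle$. Since $H\ge0$, the operator $-\ii(sH+\sum u_lB_l)$ generates a contraction semigroup when $\operatorname{Im}s\le0$. By the Dyson series, $F$ extends continuously to this half-plane and holomorphically to its interior, with $|F|\le1$. Suppose that such functions converge to $e^{\ii s}$ uniformly on $[1,2]$. By the two-constants theorem they converge to $e^{\ii s}$ inside the lower half-disc of diameter $[1,2]$. This is impossible, because $|e^{\ii s}|>1$ there.
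\end{proof}

\subsection{Controllability of quantum ensembles}

\begin{theorem}\label{main}
Let $U$ be any neighborhood of $0\in\R^3$, and let $\Theta$ be a compact set of molecules containing no Hess top. Then \eqref{schro} is ensemble controllable on $\Theta$ if and only if (a) and (b) hold.
\end{theorem}

\begin{proof}
Assume (a) and (b). We may take $U$ to be a closed ball centered at $0$. By (a), each molecule is carried by a unique rotation $h_\theta$, continuous in $\theta$, into the convex set
\[
\mathcal N=\{(A,\delta)\mid A>0,\ \delta=|\delta|e_3\neq0,\ A_{13}>0,\ A_{23}=0\}.
\]
By (b), the map $\theta\mapsto h_\theta\theta$ is a homeomorphism of $\Theta$ onto its image. After conjugating by $\varrho(h_\theta)$ we may therefore assume $\Theta\subset\mathcal N$. The absence of Hess tops then reads
\begin{equation}\label{nohess}
(A_{11}-A_{22},A_{12})\neq(0,0)\quad\text{on }\Theta .
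\end{equation}

Let $\mathfrak g$ be the real Lie algebra of operator-valued functions on $\Theta$ generated by $\ii H,\ii B_1,\ii B_2,\ii B_3$. Only constant coefficients are allowed in it. Let $\mathfrak g_J$ consist of the restrictions to $E_J$ of those elements of $\mathfrak g$ that preserve $E_J$ for every $\theta$. For a real function $w$ put
\[
K^\pm(w)=\kb{w}{\one}\pm\kb{\one}{w}.
\]
We use four propositions, proved in Appendices~\ref{appA}--\ref{appD}. The first provides the couplings.

\begin{proposition}\label{lie}
The set $\{\xi\mid X_\xi\in\mathfrak g\}$ is dense in $C(\Theta,\R^3)$. For $1\le j\le J$ and every unit vector $y\in V_j$, the sets
\[
\{v\mid \ii K^+(v\otimes y)\in\mathfrak g_J\},\qquad \{v\mid K^-(v\otimes y)\in\mathfrak g_J\}
\]
are dense in $C(\Theta,V_j)$.
\end{proposition}

The second realizes small elements of $\mathfrak g_J$ by admissible fields. It changes the drift, by an amount which may be much larger than these elements.

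\begin{proposition}\label{simul}
Let $\mathcal F\subset\ii\mathfrak g_J$ be a finite-dimensional subspace. There is $n\ge1$ such that, for every integer $M\ge n$, there are $C>0$ and, for small $\tau>0$, operators $Z_\tau$ on $E_J$ with the following properties.
\begin{enumerate}
\item $Z_\tau$ is real symmetric, commutes with left translations, and tends to $H|_{E_J}$ as $\tau\to0$.
\item Let $T\in\tau\mathbb N$, and let $F:[0,T]\to\mathcal F$ be continuous with $\|F(t)\|\le\tau^n$. Then some control of duration at most $2T$ has a propagator which differs on $E_J$ by at most $CT\tau^M$ from the propagator at time $T$ of $\ii\dot\psi=(Z_\tau+F(t))\psi$.
\end{enumerate}
\end{proposition}

The third splits the degenerate levels, in a way that survives any small real change of the drift.

\begin{proposition}\label{cyclic}
For each $j\ge1$ there are $v,v'\in C(\Theta,V_j)$ and $c_0>0$ with the following property. Let $S$ be symmetric and $N$ antisymmetric on $V_j$, let $x,x'\in V_j$, and suppose that each entry of $(S,N,x,x')$ is within $c_0$ of the corresponding entry of $(H|_{V_j},X_3|_{V_j},v,v')$ at some $\theta\in\Theta$. Then, for $0<\mu\le c_0$, the eigenvalues of $S+\ii\mu N$ are simple and at least $c_0\mu$ apart, and $|\langle x+\ii\mu x',\phi\rangle|\ge c_0\mu$ for each unit eigenvector $\phi$.
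\end{proposition}

The fourth describes the chirp.

\begin{proposition}\label{chirp}
Fix $d\ge1$, $L>0$ and $0<\lambda_-<\lambda_+$. Let $z$ be Hermitian on $\mathbb C^{d+1}$, with orthonormal eigenvectors $\phi_0,\dots,\phi_d$ and eigenvalues $0$ and $\lambda_1<\dots<\lambda_d$, the latter lying in $[\lambda_-,\lambda_+]$ and at least $\kappa$ apart. Let $w\perp\phi_0$ satisfy $|w|\le L$ and $|\langle w,\phi_a\rangle|\ge\kappa$ for $a\ge1$. Let $\eta=\kappa^{20}$ and $\kappa^{-45}\le T\le2\kappa^{-45}$, and let $\dot\varphi$ increase linearly from $\lambda_-/2$ to $2\lambda_+$ on $[0,T]$. Then the propagator at time $T$ of the Hamiltonian
\[
z+2\eta\cos\varphi(t)\,\big(\kb{w}{\phi_0}+\kb{\phi_0}{w}\big)
\]
is within $o(1)$ of a unitary which maps $\phi_0\mapsto\phi_1\mapsto\dots\mapsto\phi_d\mapsto\phi_0$ up to phases. The error tends to $0$ with $\kappa$, uniformly in $z$ and $w$.
\end{proposition}

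Let $\mathcal S\subset\mathcal G$ be the set of maps that can be approximated by propagators for every $d_J$. It is closed under convergence in all the $d_J$. It is also a semigroup, because an element of $\mathcal G$ maps the unit ball of $E_J$ uniformly close to $E_{J'}$ when $J'$ is large. We must show that $\mathcal S=\mathcal G$.

\medskip\noindent\emph{Step 1: $e^{\ii tH}\in\mathcal S$ for $t>0$.}
Fix $J$, and take one $c_0$ in Proposition~\ref{cyclic} for all $1\le j\le J$. Let $y$ run over an orthonormal basis of each $V_j$. By Proposition~\ref{lie} we can choose $\xi$ close to $e_3$, and $x_{jy},x'_{jy}$ close to the maps $v,v'$ of Proposition~\ref{cyclic}, so that
\[
\ii X_\xi,\qquad K^+(x_{jy}\otimes y),\qquad \ii K^-(x'_{jy}\otimes y)
\]
belong to $\ii\mathfrak g_J$. Apply Proposition~\ref{simul} to their span, with $M=45(n+1)+1$. Put
\[
\mu=\tau^{n+1},\qquad\kappa=c_0\mu,\qquad z=Z_\tau+\ii\mu X_\xi-\langle Z_\tau\one,\one\rangle .
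\]
Then $z\one=0$, and $z\to H|_{E_J}$ as $\tau\to0$. For small $\tau$, Proposition~\ref{cyclic} applies to the action of $z$ on each $V_j$, $j\geq1$, and the eigenvalues lie in a fixed interval $[\lambda_-,\lambda_+]\subset(0,\infty)$. For each $\theta$, the function $\one$ and the functions $\phi\otimes y$, with $\phi$ running over an orthonormal eigenbasis of this action, form an eigenbasis $\mathcal B$ of $z$. Its continuity in $\theta$ will not be needed.

Fix $(j,y)$, take $\eta,\varphi$ and $T\in\tau\mathbb N$ as in Proposition~\ref{chirp}, and set
\[
F(t)=\ii\mu X_\xi+2\eta\cos\varphi(t)\big(K^+(x_{jy}\otimes y)+\ii\mu K^-(x'_{jy}\otimes y)\big).
\]
The operator in parentheses is $\kb w\one+\kb\one w$, with $w=(x_{jy}+\ii\mu x'_{jy})\otimes y$. By Proposition~\ref{chirp}, up to phases and an error $o(1)$, the propagator of $Z_\tau+F(t)$ permutes cyclically $\one$ and the $2j+1$ elements of $\mathcal B$ labelled by $(j,y)$, and fixes the other elements. For small $\tau$ we have $\|F(t)\|\le\tau^n$ and $T\tau^M=O(\tau)$. Hence an admissible control does the same on $E_J$.

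Concatenate these controls over all $(j,y)$, and call the resulting propagator $\Gamma$. The cycles have only the point $\one$ in common, so their product is a single cycle of length $D=\dim E_J$. Thus $\Gamma=Q+o(1)$ on $E_J$, where $Q$ permutes all of $\mathcal B$ cyclically up to phases. So does $Qe^{-\ii tz}$, and therefore $(Qe^{-\ii tz})^D$ is a scalar. Since $e^{-\ii tH}=e^{-\ii tz}+o(1)$ on $E_J$, we obtain
\[
d_J\big((\Gamma e^{-\ii tH})^{D-1}\Gamma,\ e^{\ii tH}\big)\longrightarrow0\qquad(\tau\to0).
\]

\noindent\emph{Step 2: $\mathcal S$ contains the inverse of every propagator.}
Let $B=\sum u_lB_l$ with $u\in U$. By Duhamel's formula, both $e^{\ii s(H+B)}\psi$ and $e^{2\ii sH}e^{-\ii s(H-B)}\psi$ equal $e^{\ii sH}(\psi+\ii sB\psi)+o(s)$, uniformly for $\psi$ in a compact set. Telescoping along the trajectories of $e^{\ii s(H+B)}$ shows that $(e^{2\ii tH/k}e^{-\ii t(H-B)/k})^k\to e^{\ii t(H+B)}$ on each $E_J$. These products belong to $\mathcal S$ by Step 1.

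\medskip\noindent\emph{Step 3: conclusion.}
Let $K\in\mathfrak g_J$ with $\|K\|\le1$. Apply Proposition~\ref{simul} with $\mathcal F=\R\ii K$, $M=n+1$ and $T=\tau$, once to $F=0$ and once to $F=\ii\tau^nK$. The two propagators $\Gamma^0,\Gamma^1$ satisfy
\begin{equation}\label{step}
(\Gamma^0)^{-1}\Gamma^1=e^{\ii\tau Z_\tau}e^{-\ii\tau Z_\tau+\tau^{n+1}K}+O(\tau^{n+2})=e^{\tau^{n+1}K}+O(\tau^{n+2})\quad\text{on }E_J .
\end{equation}
Taking powers, we approximate $e^{tK}$ on $E_J$ by elements of $\mathcal S$, for every $t>0$. The constant matrices $\ii K^+(w)$ and $K^-(w)$, with $w\in E_J$ real and orthogonal to $\one$, generate $\mathfrak{su}(E_J)$. By Proposition~\ref{lie}, the closure of $\mathfrak g_J$ contains their products with all continuous real functions, hence all of $C(\Theta,\mathfrak{su}(E_J))$. So $e^K$ can be approximated on $E_J$ for every $K$ in this last space.

Finally, let $\widehat\Gamma\in\mathcal G$ and $J_0\in\mathbb N$. By projecting and taking the polar part, we approximate $\widehat\Gamma|_{E_{J_0}}$ by a continuous family of isometries $I:E_{J_0}\to E_{J_1}$, with $J_1\ge J_0$. For $J$ large, fix an isometry $\iota:E_{J_0}\to E_J\ominus E_{J_1}$. Extend both maps by zero to $E_J$. Then
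\[
K_1=\tfrac\pi2(\iota-\iota^*),\qquad K_2=\tfrac\pi2(I\iota^*-\iota I^*)
\]
belong to $C(\Theta,\mathfrak{su}(E_J))$, and $e^{K_2}e^{K_1}=I$ on $E_{J_0}$. Hence $\widehat\Gamma\in\mathcal S$.
\end{proof}

\begin{remark}
A molecule is chiral if it is not congruent to its mirror image $(A,-\delta)$. Such a molecule satisfies (a), and $A_{12}\ne0$ in the normal form $\mathcal N$. By Theorem~\ref{main}, one weak field can approximate two unrelated unitaries on the two enantiomers, for all values of their constants in given disjoint compact sets.
\end{remark}

\begin{remark}
Condition \eqref{nohess} is used only in Lemma~\ref{full} below. We do not know whether it can be removed from Theorem~\ref{main}.
\end{remark}

\subsection{Tracking for finite quantum ensembles}

For each $\theta$ choose a Hilbert basis $(\phi_k)$ of eigenvectors of $H$, and put $\mathcal M\psi=\sum_k|\langle\psi,\phi_k\rangle|\phi_k$. For one molecule, the second claim below is the m-tracker property of \cite{BCS,BPS}.

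\begin{theorem}\label{finite}
Let $\Theta$ be finite, contain no Hess top, and satisfy (a) and (b). Then the property in Definition~\ref{def} holds with $\zeta=1$. Moreover, let $\widehat\Gamma_t$, $0\le t\le1$, be a strongly continuous curve in $\mathcal G$ starting at the identity. For all $J$ and $\epsilon>0$ there are a control, with propagators $\Gamma_s$ for $0\le s\le T$, and an increasing homeomorphism $s:[0,1]\to[0,T]$, such that
\[
\|\mathcal M\Gamma_{s(t)}\psi-\mathcal M\widehat\Gamma_t\psi\|<\epsilon
\]
for all $t$, all $\theta$ and all unit vectors $\psi\in E_J$.
\end{theorem}
\begin{proof}
Since $\Theta$ is finite, the free evolution is recurrent on each $E_J$. Thus Step 1 above holds with $u=0$ and $\zeta=1$, and the other steps introduce no phase.

By Step 2, the operator in \eqref{step} can now be approximated as well as we wish using controls of $L^1$ norm $O(\tau)$. Along such a control $\mathcal M\psi(t)=\mathcal M(e^{\ii tH}\psi(t))$ moves by $O(\tau)$, because $\mathcal M$ is $1$-Lipschitz and $\|\frac d{dt}e^{\ii tH}\psi(t)\|\le|\delta||u(t)|$. Hence the curves $e^{tK}\psi$, with $\psi\in E_{J'}$ and $K:\Theta\to\mathfrak{su}(E_{J'})$, can be tracked, and so can their concatenations. For $J'>J$ large, $\widehat\Gamma_t|_{E_J}$ is uniformly close to a curve of isometries into $E_{J'}$. Since $\mathrm{SU}(E_{J'})$ acts transitively on these isometries, that curve is uniformly close to such a concatenation.
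\end{proof}

\appendix

\section{Proof of Proposition \ref{lie}}\label{appA}

Consider the real Lie algebra generated by $H,B_1,B_2,B_3$, and let $\mathfrak a$ be its ideal generated by the $B_l$. Brackets of odd length are real symmetric operators, and brackets of even length are real antisymmetric. Hence $\mathfrak a$ is stable under transposition, its antisymmetric elements lie in $\mathfrak g$, and its symmetric elements lie in $\ii\mathfrak g$. It is also stable under conjugation by left translations.

Let $\mathcal R_0=\{r\in C(\Theta,\R)\mid rB_l\in\mathfrak a\text{ for all }l\}$. Since $\mathfrak a$ is spanned by brackets containing some $B_l$, we have $\mathcal R_0\mathfrak a\subset\mathfrak a$, and $\mathcal R_0$ is a unital algebra. We allow denominators $\rho\in\mathcal R_0$ that are positive on $\Theta$:
\[
\mathcal R=\{r/\rho\mid r\in\mathcal R_0\},\qquad\mathfrak b=\{K/\rho\mid K\in\mathfrak a\}.
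\]
Then $\mathfrak b$ is a Lie algebra and an $\mathcal R$-module, stable under $\ad_H$. Positive elements of $\mathcal R$ are invertible in $\mathcal R$. A continuous function $r$ lies in $\mathcal R$ as soon as $rB_l\in\mathfrak b$ for all $l$. We use four $\mathcal R$-modules of continuous functions on $\Theta$, with values in $\R^3$ or in $3\times3$ matrices:
\begin{align*}
W&=\{v\mid f_{v,e}\in\mathfrak b\text{ for all }e\in\R^3\},&Y&=\{\xi\mid X_\xi\in\mathfrak b\},\\
\mathcal Q&=\{S=S^T\mid[H_S,\mathfrak b]\subset\mathfrak b\},&\mathcal E&=\{\Phi\mid\Phi W\subset W\}.
\end{align*}
We have $\delta\in W$, $A\in\mathcal Q$, and $\hat\xi\in\mathcal E$ for $\xi\in Y$.

Let $\nabla_Sf$ be the vector field $\sum S_{ab}(X_af)X_b$. Then $[H_S,f]=-2(\nabla_Sf+\frac12\operatorname{div}\nabla_Sf)$, and the map $Z\mapsto Z+\frac12\operatorname{div}Z$ preserves brackets. We need two identities:
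\begin{align}
(\nabla_Sf_{v,e})f_{w,e'}-(\nabla_Sf_{v,e'})f_{w,e}&=f_{S(v\times w),\,e\times e'},\label{id1}\\
\sum_l\nabla_Sf_{v,e_l}\circ\nabla_Sf_{w,e_l}&=-\langle v,w\rangle H_{S^2}-X_{Sw}X_{Sv}+X_{S(w\times(\tr S-S)v)}.\label{id2}
\end{align}
The first, which for $S=\Id$ appears in \cite{Par}, follows from $\sum S_{ab}(e_a\times v)\times(e_b\times w)=S(v\times w)$. For the second, use $\sum_lf_{x,e_l}f_{y,e_l}=\langle x,y\rangle$ to write its left side as
\[
\sum S_{ab}S_{cd}\Big(\langle e_a\times v,e_c\times w\rangle X_bX_d+\langle e_a\times v,e_b\times(e_c\times w)\rangle X_d\Big),
\]
and expand the scalar products. By \eqref{id1},
\begin{equation}\label{cross}
S\hat v\in\mathcal E\qquad\text{for }S\in\mathcal Q,\ v\in W .
\end{equation}

\begin{lemma}\label{full}
At every $\theta\in\Theta$, the values of the elements of $Y$ fill $\R^3$.
\end{lemma}
\begin{proof}
Apply \eqref{id2}, with $S=A$ and $v=w=\delta$, to the function $f_{\delta,e}$. The result is $f_{\delta',e}$, where $\delta'\in W$ and, modulo multiples of $\delta$,
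\[
\delta'\equiv|\delta|^2A^2\delta-\langle A\delta,\delta\rangle A\delta-\big(A(\delta\times A\delta)\big)\times\delta\equiv|\delta|^3A_{13}\,(A_{11}-A_{22},\,2A_{12},\,0)^T .
\]
By \eqref{nohess}, $\delta$ and $\delta'$ are independent at every $\theta$. Since $A>0$, they form a basis together with $A(\delta\times\delta')$, which lies in $W$ by \eqref{cross}.

Next, antisymmetrize \eqref{id2} in $v,w\in W$. Using $Sv\times w+v\times Sw=(\tr S-S)(v\times w)$, we find
\[
\sum_l[\nabla_Af_{v,e_l},\nabla_Af_{w,e_l}]=X_{\Psi(v\times w)},\qquad\Psi=(\det A)A^{-1}-A(\tr A+A).
\]
This field has zero divergence, so $\Psi(v\times w)\in Y$. If $a_1,a_2,a_3$ are the eigenvalues of $A$, those of $\Psi$ are $a_2a_3-a_1(2a_1+a_2+a_3)$ and its cyclic permutations. This number is negative when $a_1\geq\min(a_2,a_3)$. Hence $\Psi$ has rank at least two, and we conclude because $Y$ is closed under the vector product.
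\end{proof}

\begin{lemma}\label{average}
Let $\xi\mapsto L_\xi$ be the differential of a finite-dimensional representation of $\SO$. An $\mathcal R$-module of functions from $\Theta$ to this representation which is stable under $L_\xi$ for all $\xi\in Y$ is stable under averaging over $\SO$.
\end{lemma}
\begin{proof}
In any representation,
\[
\sum_{\sigma\in S_3}\operatorname{sgn}(\sigma)L_{\xi_{\sigma(1)}}L_{\xi_{\sigma(2)}}L_{\xi_{\sigma(3)}}=\det(\xi_1,\xi_2,\xi_3)\sum_aL_{e_a}^2 .
\]
Let $\xi_1,\xi_2,\xi_3\in Y$. Taking $L_\xi=\hat\xi$, for which $\sum_a L_{e_a}^2=-2$, and applying the identity to $\delta$, we see that the determinant lies in $\mathcal R$. By Lemma~\ref{full} and compactness, a finite sum of squares of such determinants is positive. So the module is stable under the Casimir operator $\sum_aL_{e_a}^2$, and the average is a polynomial in this operator.
\end{proof}

The lemma applies to $\mathcal Q$, to $\mathcal E$, and to the modules spanned by tensor products of two elements of $W$ or of two elements of $\mathcal Q$. Put $c=\frac13\tr A$ and $A_0=A-c\,\Id$. By averaging, $c\,\Id$ and $A_0$ lie in $\mathcal Q$, and $\tr\Phi\in\mathcal R$ for every $\Phi\in\mathcal E$.

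\begin{lemma}\label{ring}
The algebra $\mathcal R$ contains $c^2$ and is dense in $C(\Theta,\R)$.
\end{lemma}
\begin{proof}
Averaging $\delta\otimes\delta$ gives $|\delta|^2\sum_ae_a\otimes e_a=\sum_iv_i\otimes w_i$ with $v_i,w_i\in W$. By \eqref{cross}, for $S\in\mathcal Q$,
\[
\sum_i(S\hat v_i)(c\hat w_i)=-2c|\delta|^2S\in\mathcal E .
\]
Taking $S=c\,\Id$ and then $S=A$, we get $c^2|\delta|^2\in\mathcal R$ and $A/c\in\mathcal E$. So $\mathcal R$ contains $\tr(A_0^2)/c^2$, which is positive because $A_{13}>0$.

The average of $A_0\otimes A_0$ is $\frac15\tr(A_0^2)\sum_\alpha q_\alpha\otimes q_\alpha$, where $(q_\alpha)$ is an orthonormal basis of the traceless symmetric matrices. Hence $c^2\sum_\alpha\ad_{H_{q_\alpha}}^2$ preserves $\mathfrak b$. Adding $\frac13c^2\ad_\Delta^2$, we find that $c^2\mathcal C$ preserves $\mathfrak b$, where
\[
\mathcal C=\sum_{a,b}\ad_{P_{ab}}^2,\qquad P_{ab}=\tfrac12(P_aP_b+P_bP_a).
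\]
Let $L_a$ and $R_a$ denote left and right multiplication of an operator by $P_a$, and let $\sigma=\sum L_aR_a$. The commutation relations give
\[
\sum P_{ab}^2=\Delta^2-\tfrac12\Delta,\qquad\sum P_{ab}KP_{ab}=(\sigma^2-\tfrac12\sigma)K .
\]
Let $K$ be a block of $B_l$ from $\mathcal H_{k-1}$ to $\mathcal H_k$, or conversely, and put $x=k(k-1)$, $x'=k(k+1)$. Since $\sum(L_a-R_a)^2K=2K$, we have $\sigma K=\frac12(x+x'-2)K=(k^2-1)K$. Therefore $\ad_\Delta^2K=4k^2K$ and
\[
\mathcal CK=\big(x^2+x'^2-\tfrac12(x+x')-2(k^2-1)^2+(k^2-1)\big)K=(6k^2-3)K .
\]
It follows that $(\frac32\ad_\Delta^2-\mathcal C)[\Delta,B_l]=3[\Delta,B_l]$. Since $c[\Delta,B_l]\in\mathfrak b$, also $c^3[\Delta,B_l]\in\mathfrak b$. By \eqref{id2} with $S=\Id$,
\[
\sum_m\big[c^3[\Delta,B_m],[c[\Delta,B_m],B_l]\big]=-8c^4|\delta|^2B_l .
\]
So $c^4|\delta|^2\in\mathcal R$, and hence $c^2$ and $|\delta|^2$ lie in $\mathcal R$.

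The algebra $\mathcal E$ contains $A/c$, $c\hat\delta$ and $\delta\delta^T=\hat\delta^2+|\delta|^2$. Taking traces of products, we see that two points not separated by $\mathcal R$ have the same values of $\tr A$, $|\delta|$, $\langle A^k\delta,\delta\rangle$ and $\det(\delta,A\delta,A^2\delta)=|\delta|^3A_{13}^2A_{12}$. On $\mathcal N$, the cases $k=1,2,3$ determine in turn $A_{33}$, $A_{13}$ and $A_{11}$. The trace and the determinant then give $A_{22}$ and $A_{12}$. Thus $\mathcal R$ separates points, and the Stone--Weierstrass theorem applies.
\end{proof}

We can now isolate the ground state. Let $\mathfrak f$ be the set of operator families $F$ such that, for every $J$, some $K\in\mathfrak b$ satisfies $K=F$ and $K^T=F^T$ on $E_J$. This is an $\mathcal R$-module. It is stable under left translations, $\ad_{B_l}$, $\ad_{X_\xi}$ for $\xi\in Y$, and $c\ad_\Delta$. By Lemma~\ref{ring} it is also stable under $\ad_\Delta^2$. For $j\geq1$ let
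\[
\mathcal U_j^\pm=\{w\in C(\Theta,V_j\otimes V_j)\mid K^\pm(w)\in\mathfrak f\}.
\]
These modules are stable under left translations and under $X_\xi$, $\xi\in Y$. By Lemma~\ref{full} and irreducibility, their values at a given $\theta$ either all vanish or fill $V_j\otimes V_j$. Applying $c\ad_\Delta$ shows that $c\,\mathcal U_j^\pm\subset\mathcal U_j^\mp$, so the alternative is the same for both signs. We prove by induction on $j$ that the second case holds.

Apply $\prod_{k=2}^{J+1}(\ad_\Delta^2-4k^2)$ to $c[\Delta,B_l]$. On $E_J$ only the blocks between $\mathcal H_0$ and $\mathcal H_1$ survive, and they give a nonzero constant multiple of $K^-(cB_l)$. So $cB_l\in\mathcal U_1^-$. Next, for $w\in\mathcal U_j^-$,
\[
[B_l,K^-(w)]=K^+(B_lw)-\kb{B_l}{w}-\kb{w}{B_l}\in\mathfrak f .
\]
The component of this operator on which $\ad_\Delta^2$ equals $((j+1)(j+2))^2$ is $K^+(w')$, where $w'$ is the projection of $B_lw$ on $\mathcal H_{j+1}$. Hence $w'\in\mathcal U_{j+1}^+$. At a given $\theta$ we can choose $w$ to be the $j$th Legendre polynomial of $B_l/|\delta|$, and then $w'\neq0$ at that point. This completes the induction.

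Left translations span all real operators on the second factor of $V_j\otimes V_j$. So the $\mathcal R$-module $\{v\mid v\otimes y\in\mathcal U_j^\pm\}$ fills $V_j$ at every $\theta$. By Lemma~\ref{ring} and a partition of unity it is dense in $C(\Theta,V_j)$. Likewise $Y$ is dense in $C(\Theta,\R^3)$. It remains to remove the denominators. If $\rho K\in\mathfrak a$, then $p(\rho)\rho K\in\mathfrak a$ for every polynomial $p$, and $p(\rho)\rho$ can be made uniformly close to $1$. Taking the symmetric or antisymmetric part concludes the proof.\qed

\section{Proof of Proposition \ref{simul}}\label{appB}

Consider the free associative algebra on $h,b_1,b_2,b_3$, truncated above degree $M$, and the nilpotent group of exponentials of its Lie polynomials. The elements $\exp(t(h+\sum u_lb_l))$, with $t>0$ and $u\in U$, generate a semigroup. By Krener's theorem \cite[Chapter 8]{AS}, according to which a bracket generating system has reachable sets with nonempty interior, this semigroup has nonempty interior $\mathcal O$. The set $\mathcal O$ is stable under products and under three kinds of maps: the rotations of $(b_1,b_2,b_3)$, the dilations $\mathsf d_\tau$ which multiply degree $k$ by $\tau^k$, and the reversal of words $g\mapsto g^*$.

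We claim that $\mathcal O$ contains a rotation invariant element. Suppose that $\exp x\in\mathcal O$ and that the components of $x$ of degree less than $k$ are invariant. Let $x'$ be the component of degree $k$ minus its average. Choose rotations $R_1,\dots,R_p$ for which $e=\frac1p\sum R_ix'$ is so small that $\exp(Rx-e)\in\mathcal O$ for every rotation $R$. The elements $R_ix-e$ agree in degrees less than $k$, so their brackets have degree greater than $k$. By the Campbell--Hausdorff formula, the logarithm of $\prod_i\exp(R_ix-e)\in\mathcal O$ is invariant up to degree $k$. The claim follows by induction.

For an invariant $g\in\mathcal O$ put $\mathsf z=\log(gg^*)$. Reversal acts on Lie polynomials of degree $k$ by $(-1)^{k-1}$, so $\mathsf z$ has only components of odd degree. Its component of degree one is a positive multiple of $h$, and after a dilation it is $h$. We evaluate polynomials by $h\mapsto-\ii H$ and $b_l\mapsto-\ii B_l$, and we define $-\ii Z_\tau$ as the value of $\tau^{-1}\mathsf d_\tau\mathsf z$. Rotations of the $b_l$ correspond to conjugation by left translations, so property 1 holds.

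For property 2, fix a linear map which associates with $F\in\mathcal F$ a Lie polynomial whose value restricts to $-\ii F$ on $E_J$. Let $n$ bound the degrees of these polynomials; it does not depend on $M$. Suppose first that $T=\tau$, let $p(t)$ be the polynomial associated with $F(t)$, and put $y(s)=\mathsf d_\tau^{-1}(\tau p(\tau s))$. Since $\|F\|\le\tau^n$, we have $y(s)=O(\tau)$. For small $\tau$, the time-ordered exponential of $\mathsf z+y(s)$ over $[0,1]$ is close to $\exp\mathsf z$, and so lies in $\mathcal O$. Applying $\mathsf d_\tau$, we obtain a control $u$ such that the time-ordered exponentials of
\begin{equation}\label{two}
h+\sum u_l(t)b_l\qquad\text{and}\qquad\tau^{-1}\mathsf d_\tau\mathsf z+p(t),
\end{equation}
the second taken over $[0,\tau]$, agree up to degree $M$. The duration of $u$ is the coefficient of $h$, which is at most $2\tau$.

Let $\Gamma(t,s)$ be the propagator of $u$. On $E_J$, iterate $M+1$ times the identity
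\[
\Gamma(t,s)=1-\ii\int_s^t\Gamma(t,r)\Big(H+\sum u_l(r)B_l\Big)dr .
\]
Only the restrictions of $H$ and the $B_l$ to $E_{J+M+1}$ occur. Thus the propagator equals the value of the truncated series, up to $O(\tau^{M+1})$. The same holds for the finite-dimensional equation with Hamiltonian $Z_\tau+F(t)$, because the terms of degree $k$ in the second series of \eqref{two} have coefficients $O(\tau^k)$. This proves property 2 for $T=\tau$. The approximating propagators preserve $E_J$, so the errors add over $T/\tau$ consecutive steps.\qed

\section{Proof of Proposition \ref{cyclic}}\label{appC}

Call a real quadruple $(S,N,x,x')$ \emph{good} if the conclusion of the proposition holds, with some constant, throughout a neighborhood of it. This is an open condition. By compactness, it suffices to find $v,v'$ such that $(H|_{V_j},X_3|_{V_j},v,v')$ is good at every $\theta\in\Theta$.

If $P$ is an eigenprojection of $S$, let $P(\mu)=P+\ii\mu\dot P+O(\mu^2)$ be the corresponding Riesz projection of $S+\ii\mu N$. The matrix $\dot P$ is real.

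\begin{lemma}\label{criterion}
The quadruple $(S,N,x,x')$ is good if each eigenprojection $P$ of $S$ satisfies one of the following conditions:
\begin{itemize}
\item[(i)] $P$ has rank one and $(Px,\,P(x'+\dot Px))\ne(0,0)$;
\item[(ii)] $P$ has rank two, $Px\neq0$ and $PNP\neq0$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\lambda$ be the eigenvalue of $P$. For nearby data put $z=S+\ii\mu N$ and $w=x+\ii\mu x'$, and let $\Pi$ be the Riesz projection of $z$ near $\lambda$. In a real orthonormal basis of the range of $P$, define $D=P\Pi w$ in case (i), and $D=\det(P\Pi w,P\Pi(z-\lambda)w)$ in case (ii). The scalar $D$ is smooth in the data and in $\mu$, and it is conjugated when $\mu$ changes sign. So $D=\alpha+\ii\mu\beta$, with $\alpha,\beta$ real and continuous.

Consider the given data and $\mu=0$. In case (i), $(\alpha,\beta)$ is the pair in the statement. In case (ii), $\Pi(z-\lambda)=\ii\mu PNP+O(\mu^2)$, so $\beta=\det(Px,PNPx)$. This is nonzero because $PNP$ is a nonzero antisymmetric map of a plane. In both cases $|D|\ge c_1\mu$ nearby, for some $c_1>0$.

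On the other hand, in terms of the eigenvalues $\lambda_a$ and unit eigenvectors $\phi_a$ of $z$ in the range of $\Pi$, we have $|D|\le|\langle w,\phi_1\rangle|$ in case (i), and $|D|\le|\lambda_1-\lambda_2||\langle w,\phi_1\rangle||\langle w,\phi_2\rangle|$ in case (ii). All the factors are bounded, so each is at least a constant times $\mu$.
\end{proof}

From now on $S=H|_{V_j}$ and $N=X_3|_{V_j}$, defined for all $\theta\in\mathcal N$. For an asymmetric top, $S$ has simple spectrum. Indeed, if $a$ is the middle eigenvalue of $A$, the quadratic form of $A-a$ vanishes on a plane. In a suitable frame, then, $H=a\Delta+sP_3^2+b(P_1P_3+P_3P_1)$ with $b\ne0$. In the eigenbasis of $P_3$ this matrix is tridiagonal, and its off-diagonal entries have moduli $\frac12|b(2k+1)|\sqrt{j(j+1)-k(k+1)}\ne0$, for integers $-j\le k<j$.

Let $\Sigma\subset\mathcal N$ be the closed set of symmetric tops. On $\Sigma$ we have $A=a\,\Id+s\,nn^T$ with $n=(\sin\gamma,0,\cos\gamma)^T$, $|\gamma|<\pi/2$ and $s\gamma>0$. Thus $\Sigma$ has two components, each convex in the coordinates $(a,s,\gamma,|\delta|)$. The eigenspaces of $S$ are those of $X_n^2$, namely one line and $j$ planes. On each plane $PNP=\cos\gamma\,X_nP\ne0$. Take a vector with nonzero component in each eigenspace of $X_3^2$, apply to it the rotation about $e_2$ that carries $e_3$ to $n$, and extend the result to a continuous map $v^0:\mathcal N\to V_j$. By Lemma~\ref{criterion}, $(S,N,v^0,0)$ is good on $\Sigma$. It remains to modify $(v^0,0)$ away from $\Sigma$.

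Choose a union $Q\subset\Sigma$ of two disjoint compact contractible sets that contains $\Sigma\cap\Theta$. Let $\Theta'\subset\mathcal N$ be the convex hull of $\Theta\cup Q$. For some $\mu_0>0$, the matrix $S+\ii\mu N$ has simple spectrum on $\Theta'\times(0,\mu_0]$. This set is contractible, so there is a continuous orthonormal eigenbasis $\phi_a(\theta,\mu)$. After decreasing $\mu_0$, there is a closed neighborhood $\mathcal T$ of $Q$ in $\Theta'$ on which $(S,N,v^0,0)$ is good and the functions $\langle v^0,\phi_a\rangle$ do not vanish for $0<\mu\le\mu_0$.

These functions have continuous logarithms on $Q\times\{\mu_0\}$. After shrinking $\mathcal T$, they have them on $\mathcal T\times\{\mu_0\}$, and hence on $\mathcal T\times(0,\mu_0]$. Extending the logarithms by Tietze's theorem gives, for each $\mu$, a continuous complex vector $w_\mu$ on $\Theta$ such that
\[
w_\mu=v^0\ \text{ on }\Theta\cap\mathcal T,\qquad\langle w_\mu,\phi_a\rangle\ne0\ \text{ on }\Theta\text{ for all }a .
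\]

Let $\mathcal T'$ be an open neighborhood of $Q$ with closure in the interior of $\mathcal T$. On the compact set $\Theta\setminus\mathcal T'$, the eigenprojections $P_a$ of $S$ have rank one. Define real vectors $x,y,x'$ there by
\[
x+\ii\mu y=\sum_aP_aP_a(\mu)w_\mu,\qquad x'=y-\sum_aP_a\dot P_ax .
\]
For small $\mu$ we have $P_aP_a(\mu)w_\mu\ne0$, so $(P_ax,P_a(x'+\dot P_ax))=(P_ax,P_ay)\ne(0,0)$. Hence $(S,N,x,x')$ is good. On $\Theta\cap\mathcal T\setminus\mathcal T'$ we have $w_\mu=v^0$, and expanding $P_a(\mu)$ gives $(x,x')=(v^0,0)+O(\mu)$. Fix $\mu$ so small that all convex combinations of these two pairs are good on that compact set. Interpolating with a cutoff, we obtain the required $(v,v')$, equal to $(v^0,0)$ on $\mathcal T'$ and to $(x,x')$ outside $\mathcal T$.\qed

\section{Proof of Proposition \ref{chirp}}\label{appD}

Constants depend only on $d$, $L$ and $\lambda_\pm$. We use the following consequence of an integration by parts: if $\ii\dot\Gamma=Q(t)\Gamma$ with $Q$ Hermitian and $\Gamma(0)=1$, then
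\begin{equation}\label{parts}
\|\Gamma(T)-1\|\le\sup_{t\le T}\Big\|\int_0^tQ\Big\|\,\Big(1+\int_0^T\|Q\|\Big).
\end{equation}

Put $\omega=\dot\varphi$, $\Pi=1-\kb{\phi_0}{\phi_0}$ and $G=\kb w{\phi_0}$. Writing the state as $e^{-\ii\varphi\Pi}\chi$ turns the Hamiltonian into
\[
z-\omega\Pi+\eta(G+G^*)+\eta(e^{2\ii\varphi}G+e^{-2\ii\varphi}G^*).
\]
Next write $\chi=e^{\eta(Y-Y^*)}\chi'$, with $Y=-e^{2\ii\varphi}(z+\omega)^{-1}G$. Since $[z-\omega\Pi,Y]-\ii\dot Y=-e^{2\ii\varphi}G+O(1/T)$, the Hamiltonian for $\chi'$ is
\begin{equation}\label{normal}
K(\omega)+\eta^2\big(e^{2\ii\varphi}R_1(\omega)+e^{-2\ii\varphi}R_1(\omega)^*\big)+O(\eta^3+\eta/T),
\end{equation}
where
\[
K(\omega)=z-\omega\Pi+\eta(G+G^*)+\eta^2R_0(\omega).
\]
The matrices $R_0=R_0^*$ and $R_1$ are bounded together with their derivatives. There is no term in $e^{\pm4\ii\varphi}$, because $[G,Y]=0$. The remainder in \eqref{normal} contributes $O(\eta^3T+\eta)=O(\kappa^{15})$ to the propagator.

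The gaps of $K(\omega)$ are bounded below by a constant times
\[
g(\omega)=\kappa\Big(\eta+\min_{a\ge1}|\omega-\lambda_a|\Big).
\]
If the minimum exceeds a large constant times $\eta$, this follows by comparison with $z-\omega\Pi$. Otherwise $\omega-\lambda_a=O(\eta)$ for one $a$. In that case two eigenvalues of $K$ lie within $O(\eta^2/\kappa)$ of those of the compression of $z-\omega\Pi+\eta(G+G^*)$ to $\operatorname{span}\{\phi_0,\phi_a\}$. The latter are at least $2\eta\kappa$ apart, and all other gaps exceed $\kappa/2$. With $\Lambda=\kappa^{-1}|\log\kappa|$, we have
\[
\int g^{-1}d\omega=O(\Lambda),\qquad\sup g^{-2}+\int g^{-3}d\omega=O(\kappa^{-3}\eta^{-2}).
\]

Let $\nu=\operatorname{diag}(\nu_0,\dots,\nu_d)$ list the eigenvalues of $K$ in increasing order. Let $\Omega(\omega)$ be a unitary matrix of eigenvectors, with phases chosen so that $\Xi=\Omega^*\partial_\omega\Omega$ has zero diagonal. First-order perturbation theory gives
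\[
\Xi=O(g^{-1}),\qquad\partial_\omega\Xi=O(g^{-2}),\qquad\partial_\omega\nu_a\in[-1,0]+O(\eta^2).
\]
Write the propagator of $K(\omega(t))$ as
\[
\Gamma_1(t)=\Omega(\omega(t))\,e^{-\ii\int_0^t\nu}\,C(t)\,\Omega(\omega(0))^* .
\]
The generator of $C$ has entries $-\dot\omega\,\Xi_{ab}\,e^{\ii\int_0^t(\nu_a-\nu_b)}$. Its $L^1$ norm is $O(\Lambda)$, and an integration by parts shows that its primitive is $O(T^{-1}\kappa^{-3}\eta^{-2})=O(\kappa^2)$. By \eqref{parts}, $C(T)=1+O(\kappa|\log\kappa|)$.

We now treat the oscillating term of \eqref{normal}, in the interaction picture of $\Gamma_1$. Its entries are finite sums of terms
\[
\eta^2\,r(\omega)\exp\Big(\ii\int_0^t(\nu_a-\nu_b\pm2\omega)\Big),
\]
where $r$ is bounded and has total variation $O(\Lambda)$. The phase has the form $\Phi(\omega)/\dot\omega$, with $|\Phi''|=|\partial_\omega(\nu_a-\nu_b)\pm2|\ge\frac12$. For such $\Phi$, van der Corput's lemma \cite[Chapter VIII]{Stein} states that, on any interval,
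\[
\Big|\int e^{\ii s\Phi}r\,d\omega\Big|\le \mathrm{const}\cdot s^{-1/2}\Big(\sup|r|+\int|r'|\,d\omega\Big).
\]
So the time primitive of the oscillating term is $O(\eta^2T^{1/2}\Lambda)$. By \eqref{parts}, this term changes the propagator by $O(\eta^2T^{1/2}\Lambda(1+\eta^2T))=O(\kappa^{11})$.

Thus, up to phases and an error $o(1)$, the evolution carries the ordered eigenvectors of $K(\lambda_-/2)$ to the ordered eigenvectors of $K(2\lambda_+)$. Up to phases and $O(\eta/\kappa)$, these two lists are $(\phi_0,\phi_1,\dots,\phi_d)$ and $(\phi_1,\dots,\phi_d,\phi_0)$. The two changes of variables contribute only phases and an error $O(\eta)$.\qed

\begin{thebibliography}{99}
\small
\bibitem{AS} A. Agrachev and Y. Sachkov, \emph{Control Theory from the Geometric Viewpoint}, Springer, 2004.
\bibitem{BCR} K. Beauchard, J.-M. Coron, and P. Rouchon, \emph{Controllability issues for continuous-spectrum systems and ensemble controllability of Bloch equations}, Comm. Math. Phys., 296 (2010), pp. 525--557.
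\bibitem{BP} K. Beauchard and E. Pozzoli, \emph{Small-time approximate controllability of bilinear Schr\"odinger equations and diffeomorphisms}, arXiv:2410.02383.
\bibitem{BBM} I. A. Bizyaev, A. V. Borisov, and I. S. Mamaev, \emph{The Hess--Appelrot case and quantization of the rotation number}, Regul. Chaotic Dyn., 22 (2017), pp. 180--196.
\bibitem{BCCS} U. Boscain, M. Caponigro, T. Chambrion, and M. Sigalotti, \emph{A weak spectral condition for the controllability of the bilinear Schr\"odinger equation with application to the control of a rotating planar molecule}, Comm. Math. Phys., 311 (2012), pp. 423--455.
\bibitem{BCS} U. Boscain, M. Caponigro, and M. Sigalotti, \emph{Multi-input Schr\"odinger equation: controllability, tracking, and application to the quantum angular momentum}, J. Differential Equations, 256 (2014), pp. 3524--3551.
\bibitem{BPS} U. Boscain, E. Pozzoli, and M. Sigalotti, \emph{Classical and quantum controllability of a rotating symmetric molecule}, SIAM J. Control Optim., 59 (2021); arXiv:1910.01924.
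\bibitem{CP} T. Chambrion and E. Pozzoli, \emph{Small-time bilinear control of Schr\"odinger equations with application to rotating linear molecules}, arXiv:2207.03818.
\bibitem{DO} Yu. N. Demkov and V. I. Osherov, \emph{Stationary and nonstationary problems in quantum mechanics that can be solved by means of contour integration}, Sov. Phys. JETP, 26 (1968), pp. 916--921.
\bibitem{koch} C. P. Koch, M. Lemeshko, and D. Sugny, \emph{Quantum control of molecular rotation}, Rev. Mod. Phys., 91 (2019), 035005.
\bibitem{LSR} Z. Leghtas, A. Sarlette, and P. Rouchon, \emph{Adiabatic passage and ensemble control of quantum systems}, arXiv:1012.5429.
\bibitem{LPP} M. Leibscher, E. Pozzoli, C. P\'erez, M. Schnell, M. Sigalotti, U. Boscain, and C. P. Koch, \emph{Complete controllability despite degeneracy: quantum control of enantiomer-specific state transfer in chiral molecules}, arXiv:2010.09296.
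\bibitem{LK} J.-S. Li and N. Khaneja, \emph{Ensemble control of Bloch equations}, IEEE Trans. Automat. Control, 54 (2009), pp. 528--536.
\bibitem{LBS} R. Liang, U. Boscain, and M. Sigalotti, \emph{Ensemble control of $n$-level quantum systems with a scalar control}, arXiv:2501.12357.
\bibitem{Par} H. Parada, \emph{Small-time approximate controllability of bilinear Schr\"odinger equations on compact normal homogeneous spaces}, arXiv:2610.29940.
\bibitem{Poz} E. Pozzoli, \emph{Classical and quantum controllability of a rotating asymmetric molecule}, Appl. Math. Optim., 85 (2022); arXiv:2108.01943.
\bibitem{RABS} R. Robin, N. Augier, U. Boscain, and M. Sigalotti, \emph{Ensemble qubit controllability with a single control via adiabatic and rotating wave approximations}, arXiv:2003.05831.
\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.
\bibitem{Sus} H. J. Sussmann, \emph{A general theorem on local controllability}, SIAM J. Control Optim., 25 (1987), pp. 158--194.
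\end{thebibliography}

\end{document}
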